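\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\In}{in}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}

\title{\Large\textbf{Pebbling Planar and Minor-Free Graphs\\ in Optimal Space and Polynomial Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipton and Tarjan (1980) proved that every $n$-vertex planar directed acyclic graph of bounded in-degree can be pebbled with $O(\sqrt n)$ pebbles, and that $O(n^{2/3})$ pebbles suffice to pebble it in polynomial time. We close this gap. We show that every $n$-vertex directed acyclic graph that excludes a fixed minor and has maximum in-degree $d$ can be pebbled with $d+O(\sqrt n)$ pebbles in polynomial time. This number of pebbles is best possible, even with unlimited time. The proof rests on a new decomposition theorem for acyclic orientations of minor-free graphs. We also show that small separators alone cannot give this result. For hereditary classes with $O(\sqrt n)$ separators and bounded in-degree, $O(\sqrt n)$ pebbles and time $n^{O(\log\log n)}$ suffice, and this is tight for 1-planar graphs. More generally, we determine the worst-case time--space trade-off for such classes up to a constant factor in the exponent.
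\end{abstract}

\section{Introduction}
\label{Introduction}

The pebble game of Paterson and Hewitt~\cite{PH70} models the evaluation of a circuit in limited memory, where values may be discarded and computed again later. It is played on a DAG\footnote{A \defn{DAG} is a finite directed acyclic graph. Terms such as adjacent, component, distance, planar and minor refer to its underlying simple graph. A graph is \defn{$K_h$-minor-free} if $K_h$ cannot be obtained from it by deleting vertices and edges and contracting edges. For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$. We identify a component with its vertex-set. We write $[k]\coloneqq\{1,\dots,k\}$, and logarithms are binary unless a base is given.}. A \defn{move} either removes a pebble, or places a pebble on a vertex all of whose in-neighbours carry pebbles. A \defn{pebbling} is a sequence of moves that starts with no pebbles and pebbles every vertex at least once. Its \defn{space} is the largest number of pebbles present at once, and its \defn{time} is the number of placements. The game has been used to compare time and space on Turing machines~\cite{HPV77}, and is a standard tool in proof complexity~\cite{Nordstrom} and in the theory of memory-hard functions~\cite{ABP18}. This paper determines how much space is needed to pebble planar graphs, and more generally graphs excluding a fixed minor, in polynomial time.

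\subsection{Background}

Hopcroft, Paul and Valiant~\cite{HPV77} proved that every $n$-vertex DAG of bounded in-degree has a pebbling with space $O(n/\log n)$. Saving space can be very expensive. Lengauer and Tarjan~\cite{LT82} showed that the worst-case space needed for polynomial time is $\Theta(n/\log\log n)$. Paul and Tarjan~\cite{PT78} constructed DAGs for which reducing the space from $c_1\sqrt n$ to $c_2\sqrt n$ raises the time from linear to $2^{\Omega(\sqrt n)}$.

Pebbling was one of the original applications of the planar separator theorem.

\begin{thm}[Lipton and Tarjan~\cite{LT80}]
\label{LiptonTarjan}
Every $n$-vertex planar DAG of bounded in-degree has:
\begin{enumerate}[\textnormal{(\alph*)},nosep]
\item a pebbling with space $O(\sqrt n)$, and
\item a pebbling with space $O(n^{2/3})$ and time $O(n^{5/3})$.
\end{enumerate}
\end{thm}

The bound in (a) is tight, since Cook~\cite{Cook74} showed that pyramid graphs, which are planar with in-degree at most 2, need space $\Omega(\sqrt n)$. For maximum in-degree $d$, the bound of Lipton and Tarjan is $O(\sqrt n+d\log n)$. Bilardi and De Stefani~\cite{BD24} recently improved this to $O(\sqrt n+d)$, and extended it to graphs of bounded genus. None of these space-optimal pebblings comes with a polynomial bound on the time.

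Theorem~\ref{LiptonTarjan} leaves the following question open: can every planar DAG of bounded in-degree be pebbled with space $O(\sqrt n)$ and in polynomial time simultaneously? We know of no published improvement on the exponent $\frac23$, although iterating the argument behind (b) gives polynomial time with space $O(n^{1/2+\delta})$ for each fixed $\delta>0$; see Theorem~\ref{Upper}. The degree of this polynomial tends to infinity as $\delta\to0$.

\subsection{Minor-Closed Classes}

Our main result answers the question positively, for every proper minor-closed class and with no restriction on the degrees.

\begin{restatable}{thm}{Main}
\label{Main}
For every integer $h\ge3$ there is a constant $C$ such that every $n$-vertex $K_h$-minor-free DAG with maximum in-degree $d$ has a pebbling with space at most $d+C\sqrt n$ and time at most $n^C$.
\end{restatable}

Both terms in the space bound are needed even with unlimited time, the first trivially and the second (for $h\ge5$) by Cook's example. In terms of circuits, Theorem~\ref{Main} says that every planar circuit of size $n$ and bounded fan-in, over any domain and with any gates, is computed by a straight-line program of polynomial length that uses $O(\sqrt n)$ registers.

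The proof is based on the following notion. For a set $A$ of vertices in a DAG, let $\In(A)$ be the set of vertices outside $A$ with an out-neighbour in $A$. A \defn{$(p,b,r)$-plan} of a DAG $G$ consists of a partition $(U_1,\dots,U_k)$ of $V(G)$ into $k\le p$ possibly empty parts, and sets $A_1,\dots,A_k\subseteq V(G)$, such that for each $j$, writing $P_j\coloneqq U_1\cup\dots\cup U_{j-1}$:
\begin{itemize}[nosep]
\item no edge is directed from $U_j$ to $P_j$,
\item $U_j\subseteq A_j$ and $|A_j|\le r$, and
\item $\In(A_j)\subseteq P_j$ and $|\In(A_j)|\le b$.
\end{itemize}
So each part can be computed from at most $b$ earlier values by a subcircuit of size at most $r$. The sets $A_j$ may overlap. Taking intersections shows that every induced subgraph of $G$ inherits a $(p,b,r)$-plan.

\begin{restatable}{thm}{Plans}
\label{Plans}
For every integer $h\ge3$ there is a constant $c\ge1$ with the following property. For all real numbers $n\ge R\ge2$, every $K_h$-minor-free DAG $G$ with at most $n$ vertices has a set $Y$ of at most $c\sqrt n$ vertices such that $G-Y$ has an $(R^c,\,c\sqrt n,\,n/R)$-plan.
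\end{restatable}

The point is that neither bound $c\sqrt n$ depends on $R$. By comparison, breaking a square grid into components of size $n/R$ requires the deletion of $\Omega(\sqrt{Rn})$ vertices. Theorem~\ref{Plans} is proved in Sections~\ref{Isolation} and~\ref{Constructing}, and Theorem~\ref{Main} is deduced from it in Section~\ref{Pebbling}.

\subsection{Classes with Small Separators}

The proof of Theorem~\ref{LiptonTarjan} works in any hereditary class with $O(\sqrt n)$ separators\footnote{A class of graphs is \defn{hereditary} if it contains all induced subgraphs of its members. It has \defn{$O(\sqrt n)$ separators} if each $n$-vertex member has a set of $O(\sqrt n)$ vertices whose deletion leaves no component with more than $n/2$ vertices.}, so one might expect the same of Theorem~\ref{Main}. Separators give the following trade-off. It comes from the recursion that Dvo\v{r}\'ak and Wood~\cite{DW22} used to partition such graphs into small parts with a quotient of small tree-depth.

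\begin{restatable}{thm}{Upper}
\label{Upper}
Fix an integer $d$ and a hereditary class $\GG$ with $O(\sqrt n)$ separators. For $2\le z\le\sqrt n$, every $n$-vertex DAG with underlying graph in $\GG$ and maximum in-degree at most $d$ has a pebbling with space $O(z\sqrt n)$ and time $n^{O(\log\log_z n)}$.
\end{restatable}

Our last result says that this is best possible over the whole range of $z$. A graph is \defn{1-planar} if it can be drawn in the plane with at most one crossing on each edge. Such graphs form a hereditary class with $O(\sqrt n)$ separators~\cite{GB07}.

\begin{restatable}{thm}{Lower}
\label{Lower}
For infinitely many $n$ there is an $n$-vertex 1-planar DAG with maximum in-degree at most $6$ such that, for all $2\le z\le\sqrt n$, every pebbling with space at most $z\sqrt n$ has time $n^{\Omega(\log\log_z n)}$.
\end{restatable}

Thus one crossing per edge raises the worst-case time at space $O(\sqrt n)$ from polynomial to $n^{\Theta(\log\log n)}$, and polynomial time then requires space $n^{1/2+\Omega(1)}$. These two theorems are proved in Sections~\ref{Separators} and~\ref{LowerBounds}.

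\section{Isolating Connected Sets}
\label{Isolation}

This section shows that among many disjoint connected sets of radius about $\sqrt n$ in a minor-free graph, one can be cut off from almost all of the graph by $O(\sqrt n)$ vertices. In Sections~\ref{Isolation}--\ref{Pebbling} the integer $h\ge3$ is fixed, and implied constants depend only on $h$.

We need two theorems of Mader. The first is equivalent to the fact that $K_h$-minor-free graphs have bounded average degree.

\begin{lem}[\cite{Mader67}]
\label{Sparse}
There is an integer $\alpha=\alpha(h)\ge1$ such that every $K_h$-minor-free graph $G$ has an orientation with maximum out-degree at most $\alpha$. In particular, $|E(G)|\le\alpha|V(G)|$.
\end{lem}

For a set $Z$ of vertices, a \defn{$Z$-path} is a path with distinct ends in $Z$ and no other vertex in $Z$.

\begin{lem}[{\cite{Mader78}; see \cite[Section~3.4]{Diestel}}]
\label{Mader}
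Let $Z$ be an independent set in a graph $G$. If every family of internally disjoint $Z$-paths has at most $\nu$ members, then some set of at most $2\nu$ vertices in $V(G)\setminus Z$ meets every $Z$-path.
\end{lem}

Let $\gamma\coloneqq\binom{h+1}{2}$. A \defn{$D$-cluster} is a set of vertices that induces a connected subgraph of radius at most $D$. The claim in the next proof builds a clique minor from random paths, a method due to Biswal, Lee and Rao~\cite{BLR10}; see also~\cite{KL24,BKLLM}.

\begin{lem}
\label{Isolate}
Let $G$ be a $K_h$-minor-free graph with at most $n$ vertices, let $D\ge\sqrt n$ be a positive integer, and let $R\ge2$. In any family of at least $(3R)^\gamma$ pairwise disjoint $D$-clusters in $G$, some member is contained in a set $A$ with
$$|A|\le n/R\qquad\text{and}\qquad|N(A)|\le30\alpha^2h^4D.$$
\end{lem}

\begin{proof}
Let $q\coloneqq5h^4D$. Say two members $W,W'$ of the family are \defn{linked} if an edge joins them, or if there are $q$ paths from $W$ to $W'$ whose interiors are pairwise disjoint and avoid $W\cup W'$.

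\begin{claim}
No $\gamma$ members are pairwise linked.
\end{claim}

\begin{proof}
Suppose otherwise. Let $F$ be obtained from $K_h$ by subdividing each edge once. Then $F$ has $\gamma$ vertices and fewer than $h^2$ edges. Index the pairwise linked clusters as $(W_x:x\in V(F))$, and let $w_x$ be a centre of $G[W_x]$.

Independently for each edge $e=xy$ of $F$, choose a path from $W_x$ to $W_y$ as follows. Take a single edge if there is one, and otherwise take one of the $q$ paths uniformly at random. Let $Q_e$ be its interior. Each vertex lies in $Q_e$ with probability at most $1/q$. Extend the chosen path by shortest paths in $G[W_x]$ and $G[W_y]$ to a path $M_e$ from $w_x$ to $w_y$. The expected number of vertices in $M_e$ is at most $2(D+1)+n/q\le5D$. So for $e\ne f$, the probability that $M_e$ meets $Q_f$ is at most $5D/q=h^{-4}$. There are fewer than $h^4$ ordered pairs $(e,f)$, so we may fix an outcome in which none of these events occurs. Since the clusters are disjoint, $M_e$ and $M_f$ are then disjoint whenever $e$ and $f$ have no common end.

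Consider a subdivision vertex $s$ of $F$, with neighbours $x$ and $y$. Since $h\ge3$, some edge of $F$ at $x$ shares no end with $ys$, so $w_x$ is not on $M_{ys}$. Both $M_{xs}$ and $M_{ys}$ contain $w_s$. Replace $M_{xs}$ by its longest initial segment from $w_x$ that avoids $M_{ys}$, and leave $M_{ys}$ unchanged. The two paths are now disjoint and adjacent. Do this for every $s$. For each of the $h$ original vertices $x$ of $F$, take the union of the paths $M_{xs}$ over the neighbours $s$ of $x$. These $h$ subgraphs are connected, pairwise disjoint and pairwise adjacent. So $K_h$ is a minor of $G$, a contradiction.
\end{proof}

Let $m\coloneqq\lceil2R\rceil\le3R$. By the Erd\H{o}s--Szekeres bound, a graph with at least $\binom{\gamma+m-2}{\gamma-1}$ vertices has a clique of size $\gamma$ or an independent set of size $m$. This binomial coefficient is at most $m^\gamma$. Hence the family has members $W_1,\dots,W_m$, no two of which are linked.

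Contract each $W_i$ to a vertex. The resulting set $Z$ of $m$ vertices is independent. In any family of internally disjoint $Z$-paths, fewer than $q$ paths join a given pair of vertices. The pairs that are joined form a minor of $G$ on $m$ vertices, so there are at most $\alpha m$ of them. By Lemma~\ref{Mader}, some set $X$ of at most $2\alpha mq$ vertices outside $W_1\cup\dots\cup W_m$ meets every $Z$-path.

Let $A_i$ be the component of $G-X$ containing $W_i$. These components are distinct, so $\sum_i|A_i|\le n$. Also $N(A_i)\subseteq X$. Contracting each $A_i$ and applying Lemma~\ref{Sparse},
$$\sum_{i=1}^m|N(A_i)|\le\alpha(m+|X|)\le3\alpha^2mq.$$
Thus fewer than $m/2$ indices have $|A_i|>2n/m$, and fewer than $m/2$ have $|N(A_i)|>6\alpha^2q$. Any remaining index gives the desired set.
\end{proof}

\section{Constructing Plans}
\label{Constructing}

This section proves Theorem~\ref{Plans}. Lemma~\ref{Isolate} lets us cut a topological order into few intervals, within which every cluster can be cut off cheaply. We then break each interval into components that lie in clusters, using the following case of the padded decomposition theorem of Klein, Plotkin and Rao.

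\begin{lem}[\cite{KPR93,FT03}]
\label{KPR}
For every $K_h$-minor-free graph $G$ and every $D\ge1$, there is a random partition of $V(G)$ such that any two vertices in the same part are at distance at most $D$ in $G$, and each vertex has a neighbour outside its part with probability $O(1/D)$.
\end{lem}

Deleting the vertices that have a neighbour outside their part gives:

\begin{cor}
\label{Chop}
For every $K_h$-minor-free graph $G$ and every $D\ge1$, there is a set $Y$ of $O(|V(G)|/D)$ vertices such that each component of $G-Y$ is contained in a ball of radius $D$ in $G$.
\end{cor}

There may be far too many components to make each one a part of the plan. The next lemma collects them into few groups. The second orientation in its proof is in the spirit of the augmentations of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Sparsity}.

\begin{lem}
\label{Grouping}
Let $G$ be a $K_h$-minor-free graph with at most $n$ vertices, let $P\subseteq V(G)$, and let $R\ge2$. Then $V(G)\setminus P$ can be partitioned into $R^{O(1)}$ sets, each a union of components of $G-P$, such that each set $U$ satisfies one of the following:
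\begin{enumerate}[\textnormal{(\alph*)},nosep]
\item $U$ is a single component of $G-P$;
\item $U$ is contained in a set $A$ with $|A|\le n/R$ and $|N(A)\cap P|\in O(\sqrt n)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to obtain $|A|\in O(n/R)$ in (b), since $R$ can then be replaced by a constant multiple. If $R>n$ then use the partition into components. So assume that $R\le n$.

The separator theorem of Alon, Seymour and Thomas~\cite{AST90} implies that $G[P]$ has a path-decomposition with bags of size $O(\sqrt n)$; see~\cite{Bodlaender98}. Order the vertices of $P$ by the first bag containing them. Cut this order into consecutive blocks $V_1,\dots,V_k$, where $k\le2R$ and each block has size at most $2n/R$. For $0\le i\le k$, let $X_i$ be the set of vertices in $V_1\cup\dots\cup V_i$ with a neighbour in $V_{i+1}\cup\dots\cup V_k$. Each $X_i$ lies in a single bag, so $|X_i|\in O(\sqrt n)$. Let $X\coloneqq\bigcup_iX_i$, and note that $X\cap V_i\subseteq X_i$.

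Call the components of $G-P$ \defn{bricks}, and the components of $G[P\setminus X]$ \defn{pieces}. An edge between two blocks has its earlier end in $X$. So each piece $Q$ lies in one block $V_i$, and
\begin{equation}
\label{PieceBoundary}
N(Q)\cap P\subseteq X_{i-1}\cup X_i.
\end{equation}

Let $J$ be the bipartite graph recording which bricks are adjacent to which pieces. Since $J$ is a minor of $G$, we may orient it with maximum out-degree at most $\alpha$. For each brick $W$, let $W^+$ be the union of $W$ and all pieces that point to $W$. Each vertex lies in at most $\alpha$ of the sets $W^+$.

Let $J'$ be the bipartite graph in which a brick $W$ is adjacent to $x\in X$ whenever $x\in N(W^+)$. Number the out-neighbours of each piece in $J$. For $j\in[\alpha]$, let $W^j$ be the union of $W$ and all pieces whose $j$-th out-neighbour is $W$. For fixed $j$, the sets $W^j$ are connected, pairwise disjoint and disjoint from $X$. So their adjacencies with $X$ form a minor of $G$. The graph $J'$ is the union of these $\alpha$ minors. Hence we may orient $J'$ with maximum out-degree at most $\alpha^2$.

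Define the \defn{load} of a brick $W$ to be
$$\frac{R\,|W^+|}{n}+\frac{\text{in-degree of $W$ in $J'$}}{\sqrt n}.$$
The total load is at most $\alpha R+\alpha^2|X|/\sqrt n\in O(R)$. Define the \defn{type} of $W$ to be the set of indices $i$ such that $W$ points in $J$ to a piece in $V_i$, or points in $J'$ to a vertex of $V_i$. A type has at most $\alpha+\alpha^2$ elements, so there are $R^{O(1)}$ types.

Each of the $O(R)$ bricks of load greater than 1 forms a set on its own, and satisfies (a). Pack the other bricks greedily into $O(R)$ bins, each of total load at most 2, and split each bin by type. This gives $R^{O(1)}$ groups.

Let $U$ be the union of one such group, of type $I$. Let $A$ be the union of $U$ and all pieces adjacent to $U$. Each such piece either lies in $W^+$ for a brick $W\subseteq U$, or lies in $V_i$ for some $i\in I$. Thus $|A|\le(2+2|I|)n/R\in O(n/R)$.

Now let $x\in N(A)\cap P$. Distinct pieces are non-adjacent, and $A$ contains every piece adjacent to $U$, so $x\in X$. First suppose that $x\in N(W^+)$ for some brick $W\subseteq U$. Then either $x$ points to $W$ in $J'$, which accounts for at most $2\sqrt n$ vertices $x$ in total, or $W$ points to $x$, in which case $x\in X_i$ for some $i\in I$. Otherwise $x$ is adjacent to a piece in $V_i$ for some $i\in I$, and $x\in X_{i-1}\cup X_i$ by \eqref{PieceBoundary}. Hence $|N(A)\cap P|\in O(\sqrt n)$.
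\end{proof}

We can now prove the decomposition theorem.

\Plans*

\begin{proof}
At most $\alpha\sqrt n$ vertices have in-degree greater than $\sqrt n$. These can be added to $Y$, so we may assume that $G$ has maximum in-degree at most $\sqrt n$.

Let $D\coloneqq\lceil\sqrt n\rceil$. Say a set of vertices is \defn{isolable} if it is contained in a set $A$ with $|A|\le n/R$ and $|N(A)|\le30\alpha^2h^4D$. Cut a topological order of $G$ as
$$I_0,\ v_1,\ I_1,\ v_2,\ \dots,\ v_k,\ I_k,$$
where each $v_i$ is a vertex, and each $I_i$ in turn is chosen to be the longest (possibly empty) interval such that every $D$-cluster contained in it is isolable. Each of the disjoint sets $I_{i-1}\cup\{v_i\}$ contains a $D$-cluster that is not isolable. By Lemma~\ref{Isolate}, $k<(3R)^\gamma$.

Apply Corollary~\ref{Chop} to each $G[I_i]$, and let $Y$ be the union of the deleted sets. The intervals are disjoint, so $|Y|\in O(n/D)\subseteq O(\sqrt n)$. A ball of radius $D$ in $G[I_i]$ is a $D$-cluster contained in $I_i$. So every component of $G[I_i\setminus Y]$ is isolable.

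We list the parts of the plan in the order displayed above. Each $\{v_i\}$ is a part, with associated set $\{v_i\}$. This set has size $1\le n/R$, and $\In(\{v_i\})$ consists of at most $\sqrt n$ vertices in earlier parts.

For an interval $I_i$, let $P$ be the set of vertices of $G-Y$ that precede $I_i$. Apply Lemma~\ref{Grouping} to $G[P\cup(I_i\setminus Y)]$, and take the resulting sets as parts, in any order. No edge joins two of them, so no edge is directed from a part to an earlier part. Each such part $U$ is contained in a set $A$ with $|A|\le n/R$ and $|N(A)\cap P|\in O(\sqrt n)$. In case (a) of the lemma, this holds because $U$ is isolable. Associate with $U$ the set $A'\coloneqq U\cup(A\cap P)$. In $G-Y$, every in-neighbour of a vertex of $U\cup P$ lies in $U\cup P$. Hence $\In(A')\subseteq N(A)\cap P$ in $G-Y$, as required.

There are $R^{O(1)}$ parts in total. Since $R\ge2$, the result follows for sufficiently large $c$.
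\end{proof}

\section{Pebbling with Plans}
\label{Pebbling}

This section proves Theorem~\ref{Main}. We need to pebble many vertices in one run, so we strengthen the goal of the game. For $s,t\ge1$, a DAG $G$ is \defn{$(s,t)$-pebblable} if for every \defn{target} $T\subseteq V(G)$, some sequence of moves starts with no pebbles, ends with exactly $T$ pebbled, and has space at most $|T|+s$ and time at most $t$.

Three simple facts are used throughout. First, a DAG with at most $r$ vertices is $(r,r)$-pebblable. Second, induced subgraphs of an $(s,t)$-pebblable DAG are $(s,t)$-pebblable, since moves on deleted vertices can be ignored. Third, if $\In(A)$ is pebbled, then any sequence of moves for $G[A]$ can be played in $G$ while keeping all pebbles that were already present, by skipping the moves on those vertices.

\subsection{Two Ways to Use a Plan}

The first way is to store all the sets $\In(A_j)$.

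\begin{lem}
\label{Store}
Suppose that a DAG $G$ has a $(p,b,r)$-plan, and every induced subgraph of $G$ with at most $r$ vertices is $(s,t)$-pebblable. Then $G$ is $(s+pb,\,pt)$-pebblable.
\end{lem}

\begin{proof}
Given a target $T$, let $X\coloneqq T\cup\bigcup_j\In(A_j)$. We play one round for each part. At the start of round $j$, exactly $X\cap P_j$ is pebbled, and this set includes $\In(A_j)$. Play on $G[A_j]$ with target $X\cap U_j$. After the last round, remove the pebbles outside $T$. The space is at most $|X|+s$ and the time is at most $pt$.
\end{proof}

The second way is to recompute each set $\In(A_j)$ when it is needed. The space then does not depend on the number of parts.

\begin{lem}
\label{Recompute}
Suppose that a DAG $G$ has a $(p,b,r)$-plan, and every induced subgraph of $G$ with at most $r$ vertices is $(s,t)$-pebblable. If $G-Y$ is also $(s,t)$-pebblable for some $Y\subseteq V(G)$, then $G$ is $(s+|Y|+b,\,2pt)$-pebblable.
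\end{lem}

\begin{proof}
Given a target $T$, let $X\coloneqq T\cup Y$. At the start of round $j$, exactly $X\cap P_j$ is pebbled. No edge enters $P_j$ from outside, so $\In(P_j\setminus Y)$ is a subset of $P_j\cap Y$ and is pebbled. Play on $G[P_j\setminus Y]$, which is an induced subgraph of $G-Y$, with target $\In(A_j)\setminus Y$. Now all of $\In(A_j)$ is pebbled. Play on $G[A_j]$ with target $X\cap U_j$, and then remove the pebbles outside $X$. Each round has space at most $|X|+b+s$ and time at most $2t$. After the last round, remove the pebbles outside $T$.
\end{proof}

A DAG with at most $n$ vertices and maximum in-degree at most $d$ has an $(n,d,1)$-plan, whose parts are its vertices in topological order. So Lemma~\ref{Recompute} includes the following step, which goes back to Lipton and Tarjan~\cite{LT80} and is essentially the `challenging vertices' lemma of Bilardi and De Stefani~\cite{BD24}.

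\begin{cor}
\label{Delete}
Let $G$ be a DAG with at most $n$ vertices and maximum in-degree at most $d$. If $G-Y$ is $(s,t)$-pebblable, then $G$ is $(s+|Y|+d,\,2nt)$-pebblable.
\end{cor}

Each nested use of Corollary~\ref{Delete} costs a factor of $2n$ in time, so we can afford only a bounded number of them. All other deleted sets will be handled by Lemma~\ref{Recompute}, using a plan with few parts that was prepared at an earlier level of the recursion.

\subsection{Nearly Optimal Space}

We first come within a factor of $\log\log n$ of the optimal space. As in~\cite{DW22}, the scales in the recursion grow doubly exponentially. From here on, $c$ is the constant in Theorem~\ref{Plans}.

\begin{prop}
\label{LogLog}
For $n\ge16$, every $K_h$-minor-free DAG $G$ with at most $n$ vertices and maximum in-degree at most $d$ is $(d+O(\sqrt n\log\log n),\,n^{O(1)})$-pebblable.
\end{prop}

\begin{proof}
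Let $R_0\coloneqq1$, and for $i\ge0$ let $Q_i\coloneqq2R_i^{1/(2c)}$ and $R_{i+1}\coloneqq Q_iR_i$. Let $k$ be minimal with $R_k\ge\sqrt n$. Then $R_k\le2n^{3/4}\le n$. Since $R_1=2$ and $\log R_{i+1}\ge(1+\frac1{2c})\log R_i$,
$$k\in O(\log\log n)\qquad\text{and}\qquad R_1R_2\cdots R_k\le n^{O(1)}.$$
Apply Theorem~\ref{Plans} to $G$ with each of $R_1,\dots,R_k$, and let $Y$ be the union of the deleted sets. Then $|Y|\le kc\sqrt n$, and $G-Y$ has an $(R_i^c,c\sqrt n,n/R_i)$-plan for each $i\in[k]$.

Let $s_k\coloneqq t_k\coloneqq\sqrt n$, and for $0\le i<k$ let
$$s_i\coloneqq s_{i+1}+(2^c+2)c\sqrt n\qquad\text{and}\qquad t_i\coloneqq R_{i+1}^{2c+1}\,t_{i+1}.$$
We show by downward induction on $i$ that every induced subgraph $H$ of $G-Y$ with at most $n/R_i$ vertices is $(s_i,t_i)$-pebblable. This is trivial for $i=k$, so let $i<k$.

Since $2\le Q_i\le n/R_i$, Theorem~\ref{Plans} gives a set $Y'$ of at most $c\sqrt n$ vertices such that $H-Y'$ has a $(Q_i^c,\,c\sqrt{n/R_i},\,n/R_{i+1})$-plan. The product of the first two parameters is $2^cc\sqrt n$. By induction and Lemma~\ref{Store}, $H-Y'$ is $(s_{i+1}+2^cc\sqrt n,\,Q_i^ct_{i+1})$-pebblable.

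The graph $H$ itself inherits an $(R_{i+1}^c,c\sqrt n,n/R_{i+1})$-plan from $G-Y$. Apply Lemma~\ref{Recompute} to $H$ with this plan and the set $Y'$. This adds at most $2c\sqrt n$ to the space, and gives time at most $2R_{i+1}^cQ_i^ct_{i+1}\le t_i$. This completes the induction.

Thus $G-Y$ is $(s_0,t_0)$-pebblable, where $s_0\in O(k\sqrt n)$ and $t_0=\sqrt n\,(R_1\cdots R_k)^{2c+1}\le n^{O(1)}$. The result follows from Corollary~\ref{Delete}.
\end{proof}

\subsection{Optimal Space}

Proposition~\ref{LogLog} deals with subgraphs on $n/\log n$ vertices in space $O(\sqrt n)$. It remains to descend from size $n$ to size $n/\log n$. Each level of the descent prepares a plan for the next level, so that the space used by successive levels decreases geometrically.

\Main*

\begin{proof}
Let $G$ be the given DAG. We may assume that $n$ is large. Let $k\coloneqq\lceil\log_4\log n\rceil$ and $p\coloneqq4^{ck}$, and let $n_i\coloneqq n/4^i$ for $0\le i\le k$. So $16\le n_k\le n/\log n$.

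Let $Y_0$ consist of the vertices of in-degree greater than $\sqrt n$, together with the set given by Theorem~\ref{Plans} with $R=4^k$. Then $|Y_0|\le(\alpha+c)\sqrt n$, and $G'\coloneqq G-Y_0$ has a $(p,c\sqrt n,n_k)$-plan. By Proposition~\ref{LogLog}, there are $s\in O(\sqrt n)$ and $t\le n^{O(1)}$ such that
\begin{equation}
\label{Small}
\text{every induced subgraph of $G'$ with at most $n_k$ vertices is $(s,t)$-pebblable.}
\end{equation}
Let $\beta\coloneqq2c(4^c+4)$ and $\mu\coloneqq2\cdot4^cp$.

\begin{claim}
Let $0\le i\le k$, and let $H$ be an induced subgraph of $G'$ that has at most $n_i$ vertices and has a $(p,2c\sqrt{n_i},n_k)$-plan. Then $H$ is $(s+\beta\sqrt{n_i},\,\mu^{k-i}t)$-pebblable.
\end{claim}

\begin{proof}
We use downward induction on $i$. The case $i=k$ follows from \eqref{Small}, so let $i<k$. Apply Theorem~\ref{Plans} to $H$ twice, with $n_i$ in place of $n$, once with $R=4$ and once with $R=4^{k-i}$. We obtain a set $Y$ of at most $2c\sqrt{n_i}$ vertices such that $H-Y$ has both a $(4^c,c\sqrt{n_i},n_{i+1})$-plan and a $(p,c\sqrt{n_i},n_k)$-plan.

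Every induced subgraph of $H-Y$ inherits the second plan, and $c\sqrt{n_i}=2c\sqrt{n_{i+1}}$. So the induction hypothesis applies to every induced subgraph of $H-Y$ with at most $n_{i+1}$ vertices. By Lemma~\ref{Store} with the first plan, $H-Y$ is
$$\big(s+(\tfrac\beta2+4^cc)\sqrt{n_i},\ 4^c\mu^{k-i-1}t\big)\text{-pebblable.}$$
By \eqref{Small}, we may apply Lemma~\ref{Recompute} to $H$ with its given plan and the set $Y$. This adds at most $4c\sqrt{n_i}$ to the space and multiplies the time by $2p$. The claim follows from the choice of $\beta$ and $\mu$.
\end{proof}

Note that $\mu^k\le2^{O((\log\log n)^2)}\le n$. So the claim with $i=0$ shows that $G'$ is $(O(\sqrt n),n^{O(1)})$-pebblable. By Corollary~\ref{Delete}, $G$ is $(d+O(\sqrt n),n^{O(1)})$-pebblable. Taking each vertex in turn as the target gives the desired pebbling.
\end{proof}

\section{Pebbling with Separators}
\label{Separators}

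This section records what can be obtained from separators alone. Repeatedly deleting a separator from each large component gives the following well-known fact.

\begin{lem}[\cite{LT80,EM94}]
\label{Division}
Fix a hereditary class $\GG$ with $O(\sqrt n)$ separators. For every $r\ge1$, each $m$-vertex graph in $\GG$ has a set of $O(m/\sqrt r)$ vertices whose deletion leaves only components with at most $r$ vertices.
\end{lem}

Following Dvo\v{r}\'ak and Wood~\cite{DW22}, we iterate Lemma~\ref{Division} at doubly exponential scales.

\Upper*

\begin{proof}
Let $\lambda_0\coloneqq1$, and let $\lambda_i\coloneqq z^{(3/2)^i}$ for $i\ge1$. Let $k$ be minimal with $\lambda_k\ge\sqrt n$. Then $k\in O(\log\log_zn)$ and $\lambda_k\le n^{3/4}$. Induced subgraphs with at most $n/\lambda_k$ vertices are $(\sqrt n,\sqrt n)$-pebblable.

Let $0\le i<k$, and suppose that all induced subgraphs with at most $n/\lambda_{i+1}$ vertices are $(s,t)$-pebblable. Let $H$ be an induced subgraph with at most $n/\lambda_i$ vertices. By Lemma~\ref{Division}, there is a set $Y$ of at most $y_i\in O(\sqrt{n\lambda_{i+1}}/\lambda_i)$ vertices such that the components of $H-Y$ form an $(n,0,n/\lambda_{i+1})$-plan. By Lemma~\ref{Store} and Corollary~\ref{Delete}, $H$ is $(s+y_i+d,\,2n^2t)$-pebblable.

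Here $y_0\in O(z\sqrt n)$, and $y_i\in O(\lambda_i^{-1/4}\sqrt n)$ for $i\ge1$. So $\sum_{i<k}(y_i+d)\in O(z\sqrt n)$, and the whole DAG is $(O(z\sqrt n),\,n^{O(k)})$-pebblable.
\end{proof}

\section{Lower Bounds}
\label{LowerBounds}

This section proves Theorem~\ref{Lower}. The graph describes a grid of processors, each of which sweeps its own memory once per step and then sends one value to its neighbours.

Let $a$ be a large power of 2, and let $m\coloneqq a^3$. A \defn{cell} is a vertex of the $a\times a$ grid. The DAG $G_a$ has a vertex $(x,\tau,i)$ for each cell $x$ and all $\tau,i\in[m]$. It has the following edges, whenever both ends exist:
\begin{itemize}[nosep]
\item from $(x,\tau,i)$ to $(x,\tau,i+1)$ and to $(x,\tau+1,i)$;
\item from $(x,\tau,m)$ to $(y,\tau+1,1)$, for each cell $y$ equal or adjacent to $x$.
\end{itemize}
Edges of the second kind are called \defn{wires}. Fixing $x$ and $\tau$ gives a directed path, called the \defn{row} $(x,\tau)$. Fixing $x$ and $i$ gives a directed path, called a \defn{column} of $x$. Note that $G_a$ has $(am)^2=a^8$ vertices and maximum in-degree 6.

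As is usual in pebbling lower bounds~\cite{PT78,LT82}, we use pebble-free paths to force recomputation in nested intervals of time. The regions concerned shrink doubly exponentially, as they do in the lower bound for partitions of grids in~\cite{DW22}.

\begin{lem}
\label{GridLower}
Let $a$ be a sufficiently large power of $2$, let $Z\ge1$ be a power of $2$, and let $\zeta\coloneqq2^{15}Z$. If $\ell\ge0$ is an integer with $\zeta^{2^\ell}\le a$, then every pebbling of $G_a$ with space at most $S\coloneqq Zam$ has time at least $a^\ell$.
\end{lem}

\begin{proof}
For $0\le k\le\ell$, let $L_k\coloneqq4^k\zeta a/\zeta^{2^k}$ and $u_k\coloneqq m/4^{k+1}$. Then $a=L_0>L_1>\dots>L_\ell\ge1$ are powers of 2. Since $2^\ell\le\log a$ and $a$ is large, each $u_k$ is an integer and
\begin{equation}
\label{Tall}
u_k\ge14aL_k.
\end{equation}
Direct substitution shows that for $k<\ell$,
\begin{equation}
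\label{Scales}
512\,S\,L_{k+1}=L_k^2\,u_{k+1}.
\end{equation}
Tile the grid with squares of side $L_k$, called \defn{$k$-boxes}. Each $k$-box with $k<\ell$ is a union of $(k+1)$-boxes.

For cells $x,y$ in the same $k$-box, define a sequence of cells $x_0,\dots,x_{4L_k}$ as follows. Start at $x_0=x$, walk horizontally and then vertically to $y$, and wait there until $x_{2L_k}=y$. Then return the same way, so that $x_{4L_k-j}=x_j$. For $\tau\in[u_k]$, the \defn{$k$-tour} $(x,y,\tau)$ is the directed path formed by the rows $(x_j,\tau+j)$ for $0\le j\le4L_k$. These rows exist, since $\tau+4L_k\le2u_k\le m$ by \eqref{Tall}.

Choose $x$ and $y$ in a given $k$-box, and $\tau\in[u_k]$, independently and uniformly at random. A fixed cell other than $y$ occurs at most twice in the sequence, and only if it is on the horizontal line through $x$ or the vertical line through $y$. So the expected number of occurrences of any fixed cell is at most $4/L_k+(4L_k+1)/L_k^2\le9/L_k$. Hence
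\begin{equation}
\label{Congestion}
\text{each vertex lies on the random $k$-tour with probability at most }9/(L_ku_k).
\end{equation}

Given a configuration of pebbles, call a path \defn{free} if it carries no pebble. A cell $x$ is \defn{$k$-open} if:
\begin{enumerate}[(i),nosep]
\item some column of $x$ is free, and
\item the $k$-tour $(x,y,\tau)$ is free for at least $\frac9{10}$ of the pairs $(y,\tau)$, where $y$ ranges over the $k$-box of $x$ and $\tau\in[u_k]$.
\end{enumerate}

\begin{claim}
Let $k<\ell$. In any configuration of at most $S$ pebbles, more than half of the cells in each $k$-box are $(k+1)$-open.
\end{claim}

\begin{proof}
Choose $x$ uniformly in the $k$-box, then $y$ uniformly in the $(k+1)$-box of $x$, and $\tau$ uniformly in $[u_{k+1}]$. By \eqref{Congestion} and \eqref{Scales}, the $(k+1)$-tour $(x,y,\tau)$ carries a pebble with probability at most
$$S\cdot\frac{L_{k+1}^2}{L_k^2}\cdot\frac9{L_{k+1}u_{k+1}}=\frac9{512}<\frac1{50}.$$
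By Markov's inequality, fewer than a fifth of the cells fail (ii). A cell that fails (i) holds at least $m$ pebbles. By \eqref{Scales}, there are at most $S/m\le L_k^2/512$ such cells.
\end{proof}

Now fix a pebbling with space at most $S$. A \defn{$k$-phase} is an interval of moves for which there are a cell $x$ and an integer $\sigma\ge2u_k$, such that $x$ is $k$-open at the start of the interval, and every vertex of the row $(x,\sigma)$ receives a pebble during the interval. The whole pebbling is a $0$-phase, and every phase contains a placement. So the next claim proves the lemma.

\begin{claim}
For $k<\ell$, every $k$-phase contains $a$ pairwise disjoint $(k+1)$-phases.
\end{claim}

Consider a $k$-phase with its cell $x$ and integer $\sigma$. Here `free' refers to the start of this phase, and `first' refers to placements within it. If a directed path is free and its last vertex receives a pebble in the phase, then so do all its vertices, and their first placements occur in order along the path.

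Let $(v_1,\dots,v_m)$ be a free column of $x$. Since $v_\sigma$ receives a pebble, the vertices $v_1,\dots,v_\sigma$ are first pebbled at moves $t_1<\dots<t_\sigma$. Call $\tau\in[u_k]$ \defn{good} if the $k$-tour $(x,y,\tau)$ is free for at least half of the cells $y$ in the $k$-box of $x$. By (ii), at most $u_k/5$ values are not good. So at least $3u_k/10$ good values exceed $u_k/2$. By \eqref{Tall}, at least $3u_k/(40L_k)\ge a$ of these lie in one residue class modulo $4L_k$. For these values $\tau$ we have $\tau+4L_k\le\sigma$, and the intervals $(t_\tau,t_{\tau+4L_k}]$ are pairwise disjoint.

We show that each of these intervals is a $(k+1)$-phase. Since $\tau$ is good, the previous claim gives a cell $y$ such that the $k$-tour $(x,y,\tau)$ is free and $y$ is $(k+1)$-open just after move $t_\tau$. This tour visits $v_\tau$, then the whole row $(y,\tau+2L_k)$, and then $v_{\tau+4L_k}$. So every vertex of this row receives a pebble in the interval. Finally, $\tau+2L_k>u_k/2=2u_{k+1}$. This proves the claim and the lemma.
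\end{proof}

It remains to make the graph 1-planar.

\Lower*

\begin{proof}
The rows and columns of a cell $x$ form an $m\times m$ grid. Draw it without crossings in a small square centred at the point $x$ of the plane, with the ends of the rows on the boundary of the square. Draw the wires outside the squares and in general position, each as a polygonal arc of bounded length with a bounded number of segments. There are at most $5a^2m$ wires, and each has $O(m)$ crossings. Subdivide each wire between consecutive crossings. The resulting DAG $G$ is 1-planar, has maximum in-degree 6, and has $n\in\Theta(a^8)$ vertices.

Given a pebbling of $G$, regard a vertex $v$ of $G_a$ as pebbled whenever there is a pebble on $v$ or on a subdivision vertex of an edge leaving $v$. Then $v$ can only become pebbled when $v$ itself receives a pebble in $G$. At that moment, all in-neighbours of $v$ in $G_a$ are regarded as pebbled. So we obtain a pebbling of $G_a$ with no greater space or time.

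Suppose the space is at most $z\sqrt n$. This is at most $Zam$ for some power of two $Z\in O(z)$. With $\zeta=2^{15}Z$, let $\ell\coloneqq\lfloor\log\log_\zeta a\rfloor$. Then $\ell\ge\log\log_zn-O(1)$. If $\ell\ge0$, then by Lemma~\ref{GridLower} the time is at least $a^\ell\ge n^{\ell/9}$. In every case the time is at least $n$. Hence the time is at least $n^{\max\{1,\ell/9\}}$, which is $n^{\Omega(\log\log_zn)}$.
\end{proof}

Section~\ref{Pebbling} uses the excluded minor only through Theorem~\ref{Plans} and the linear bound on the number of edges. So Theorem~\ref{Lower} also shows that Theorem~\ref{Plans} does not extend to 1-planar graphs.

\section{Future Directions}

We finish with three questions raised by these results.
\begin{itemize}
\item Our proof gives a polynomial of very large degree. What is the least exponent of the time for planar DAGs of bounded in-degree at space $O(\sqrt n)$?
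\item Can the exponent of the time in Theorem~\ref{Main} be made independent of $h$?
\item Does Theorem~\ref{Main} have an analogue for the reversible pebble game, in which a pebble may only be removed from a vertex whose in-neighbours all carry pebbles?
\end{itemize}

\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AST90} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3(4):801--808, 1990.

\bibitem{ABP18} J.~Alwen, J.~Blocki, and K.~Pietrzak. Sustained space complexity. In \emph{Proc. EUROCRYPT}, 2018. arXiv:1705.05313.

\bibitem{BD24} G.~Bilardi and L.~De Stefani. A universal bound on the space complexity of directed acyclic graph computations. arXiv:2410.20547, 2024.

\bibitem{BLR10} P.~Biswal, J.~R. Lee, and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM}, 57(3), 2010.

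\bibitem{Bodlaender98} H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{BKLLM} \'E.~Bonnet, T.~Korhonen, H.~Le, J.~Li, and T.~Masa\v{r}\'ik. Separator theorem for minor-free graphs in linear time. In \emph{Proc. STOC}, 2026. arXiv:2512.01587.

\bibitem{Cook74} S.~A. Cook. An observation on time-storage trade off. \emph{J. Comput. System Sci.}, 9:308--316, 1974.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{DW22} Z.~Dvo\v{r}\'ak and D.~R. Wood. Product structure of graph classes with strongly sublinear separators. arXiv:2208.10074, 2022.

\bibitem{EM94} K.~Edwards and C.~McDiarmid. New upper bounds on harmonious colorings. \emph{J. Graph Theory}, 18(3):257--267, 1994.

\bibitem{FT03} J.~Fakcharoenphol and K.~Talwar. An improved decomposition theorem for graphs excluding a fixed minor. In \emph{Proc. APPROX--RANDOM}, pages 36--46, 2003.

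\bibitem{GB07} A.~Grigoriev and H.~L. Bodlaender. Algorithms for graphs embeddable with few crossings per edge. \emph{Algorithmica}, 49(1):1--11, 2007.

\bibitem{HPV77} J.~Hopcroft, W.~Paul, and L.~Valiant. On time versus space. \emph{J. ACM}, 24(2):332--337, 1977.

\bibitem{KPR93} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. STOC}, pages 682--690, 1993.

\bibitem{KL24} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. In \emph{Proc. SODA}, 2024. arXiv:2308.04795.

\bibitem{LT82} T.~Lengauer and R.~E. Tarjan. Asymptotically tight bounds on time-space trade-offs in a pebble game. \emph{J. ACM}, 29(4):1087--1130, 1982.

\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9(3):615--627, 1980.

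\bibitem{Mader67} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{Mader78} W.~Mader. \"Uber die Maximalzahl kreuzungsfreier $H$-Wege. \emph{Arch. Math.}, 31:387--402, 1978.

\bibitem{Sparsity} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity}. Springer, 2012.

\bibitem{Nordstrom} J.~Nordstr\"om. New wine into old wineskins: a survey of some pebbling classics with supplemental results. Manuscript, 2015.

\bibitem{PH70} M.~S. Paterson and C.~E. Hewitt. Comparative schematology. In \emph{Record of the Project MAC Conference on Concurrent Systems and Parallel Computation}, pages 119--127, 1970.

\bibitem{PT78} W.~J. Paul and R.~E. Tarjan. Time-space trade-offs in a pebble game. \emph{Acta Inform.}, 10:111--115, 1978.

\end{thebibliography}
\end{document}
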